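\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Improved sum-product type estimates]{Improved sum-product and difference-product estimates for real and complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite $A\subset\C$ we prove
$\max(|A+A|,|AA|)\ge |A|^{4/3+4/519-o(1)}$, and the same with $A/A$ in
place of $AA$. The best previous exponent, proved for real sets, was
$4/3+1/303$. We also prove $\max(|A-A|,|A/A|)\ge|A|^{29/22-o(1)}$ and
$\max(|A-A|,|AA|)\ge|A|^{359/274-o(1)}$. All four estimates are new for
real sets as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\C$ be finite, with $n=|A|\ge2$. We write $X\ll Y$ if
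$X\le CY$, and $X\lesssim Y$ if $X\le C(\log 2n)^CY$, for an absolute
constant $C$. Division by zero is omitted in $A/A$.

\begin{theorem}\label{thm:sum}
If $\Pi$ is either $AA$ or $A/A$, then
$|A+A|^{102}\,|\Pi|^{71}\gtrsim n^{232}$.
\end{theorem}

\begin{theorem}\label{thm:dr}
$|A-A|^{13}\,|A/A|^{9}\gtrsim n^{29}$.
\end{theorem}

\begin{theorem}\label{thm:dp}
$|A-A|^{153}\,|AA|^{121}\gtrsim n^{359}$.
\end{theorem}

These improve all four estimates in the main theorem of Rudnev \cite{Ru},
and the best later results known to us. In the table, an entry $\alpha$
means that the larger of the two sets has at least $n^{\alpha-o(1)}$
elements.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & \cite{Ru}, over $\C$ & previous best, over $\R$ & here, over $\C$\\ \hline
$A+A,\ AA$ & $88/69$ & $135/101\approx1.3366$ \cite{ZWZ} & $232/173\approx1.3410$\\
$A+A,\ A/A$ & $68/53$ & $4/3+c$ (see below) & $232/173\approx1.3410$\\
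$A-A,\ A/A$ & $40/31$ & $64/49\approx1.3061$ \cite{Xue} & $29/22\approx1.3182$\\
$A-A,\ AA$ & $50/39$ & $452/347\approx1.3026$ \cite{Xue} & $359/274\approx1.3102$
\end{tabular}
\end{center}

\subsection*{Previous results}
For sums of real numbers, Solymosi \cite{So} obtained the exponent $4/3$.
Konyagin and Shkredov \cite{KS} obtained $4/3+c$ for a small $c>0$, for
both products and ratios. For products, later values of $c$ include
$5/5277$ (Shakan \cite{Sh}), $2/1167$ (Rudnev and Stevens \cite{RS}),
$2/951$ (Bloom \cite{Bl}), $10/4407$ (Cushman \cite{Cu}) and $1/303$
(Zhang, Wang and Zeng \cite{ZWZ}). We know of no larger value for ratios.
Theorem~\ref{thm:sum} gives $c=4/519>1/130$. Over $\C$, the exponent $4/3$
is due to Konyagin and Rudnev \cite{KR}, and $4/3+c$ with an unspecified
$c>0$ to Basit and Lund \cite{BL}. The exponent $2$ is false over $\R$
\cite{BSSZ}.

For differences, the bounds of \cite{Ru,KR} were improved over $\R$ by
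Shakan \cite{Sh} and then by Xue \cite{Xue}. Inserting the exponents of
\cite{Cu} into Xue's argument would give about $1.3062$ for ratios and
$1.3047$ for products. Theorems~\ref{thm:dr} and~\ref{thm:dp} exceed these
values too.

\subsection*{Method}
For sums we start from Solymosi's vector sums in $A\times A$ and the
bunches of lines of \cite{KS}. As in \cite{KS,RS}, coincidences between
vector sums force the fibres $A\cap\lambda^{-1}A$ to have large subsets of
small multiplicative energy. There are two new steps.
\begin{enumerate}
\item We bound the energies of all the fibres in a bunch at once
(Lemma~\ref{lem:energy}).
\item We deduce that a large set of popular slopes has a small ratio set,
and then use the coincidences a second time. After division by one
variable, they give more solutions of a linear equation than this ratio
set allows (Lemma~\ref{lem:linear}).
\end{enumerate}
Lemma~\ref{lem:bunch} is a short construction of bunches over $\C$.

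For differences, the new step is that a typical triple in $A^3$ has many
translates in $(A-A)^3$. This gives a lower bound for the number of triples
up to affine equivalence.

Apart from standard inequalities, the only result used without proof is the
Szemer\'edi--Trotter theorem over $\C$, due to T\'oth \cite{To} (see also
Zahl \cite{Za}): \emph{$\alpha$ points and $\beta$ lines in $\C^2$ have
$O((\alpha\beta)^{2/3}+\alpha+\beta)$ incidences.}

\section{Preliminaries}

We may assume that $n$ is large and that $0\notin A$. All auxiliary sets
have size $n^{O(1)}$, so dyadic decompositions lose only factors hidden by
$\lesssim$. We write $r_{X+Y}(c)$ for the number of representations
$c=x+y$ with $x\in X$, $y\in Y$, and similarly for the other operations.

For nonnegative, finitely supported functions $f,g$ put
\[
E(f,g)=\sum_{\substack{x,x',y,y'\in\C^*\\ xy=x'y'}}f(x)f(x')g(y)g(y'),
\qquad E(f)=E(f,f).
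\]
Sets are identified with their indicator functions. We use the following
standard facts. The energy $E(f,g)$ is monotone in $f$ and $g$, and is
unchanged if either is dilated. The quantity $E(f)^{1/4}$ satisfies the
triangle inequality, since it is the $L^4$ norm of the Fourier transform on
the discrete group $\C^*$. Also $E(f,g)^2\le E(f)E(g)$, and expanding gives
$E(\sum_i f_i)\ge\sum_{i,j}E(f_i,f_j)$. Finally, if $f,g$ are supported on
$X,Y\subset\C^*$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\|f\|_1^2\|g\|_1^2\le E(f,g)\min(|XY|,|X/Y|).
\end{equation}

Call a line \emph{oblique} if it is not parallel to an axis. The next lemma
is known over $\R$: see \cite{ER} for (a), \cite{MRS} for (b), \cite{El}
for the argument in (c), and \cite{Sh,Xue} for (d). We include the proofs
to cover $\C$.

\begin{lemma}\label{lem:inc}
Let $X,Y\subset\C$ and $V,W\subset\C^*$ be finite and nonempty.
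\begin{enumerate}
\item[(a)] $\sum_\ell|\ell\cap(X\times Y)|^3\lesssim|X|^2|Y|^2$, where the
sum is over oblique lines containing at least two points of $X\times Y$.
\item[(b)] $E(r_{X+Y})\lesssim|X|^3|Y|^3$.
\item[(c)] The equation $(x+y)w=v$ has $O((|X||Y||V||W|)^{2/3})$ solutions
with $x\in X$, $y\in Y$, $v\in V$, $w\in W$.
\item[(d)] $\sum_d r_{A-A}(d)^4\lesssim n^3\min(|AA|,|A/A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An oblique line contains at most $\min(|X|,|Y|)$ points of $X\times Y$.
So, by Szemer\'edi--Trotter, $O(|X|^2|Y|^2/t^3)$ oblique lines contain at
least $t\ge2$ points. Sum over dyadic $t$.

(b) Assume $|Y|\le|X|$. For $p\in(-Y)^2$ and $\mu\in\C^*$, let $i_p(\mu)$
be the number of points of $X^2\setminus\{p\}$ on the line through $p$ of
slope $\mu$. Then
\[
E(r_{X+Y})=\sum_\mu\Big(\sum_p i_p(\mu)\Big)^2
\le|Y|^2\sum_{p,\mu}i_p(\mu)^2.
\]
For dyadic $t\le|X|$, let $I_t$ count the pairs $(p,\mu)$ with
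$t\le i_p(\mu)<2t$. It suffices to show that $t^2I_t\ll|X|^3|Y|$. For
$t\le2|X|/|Y|$ this follows from $I_t\le|X|^2|Y|^2/t$. For larger $t$ only
$O(|X|^4/t^3)$ lines are involved, and Szemer\'edi--Trotter gives
\[
t^2I_t\ll|X|^{8/3}|Y|^{4/3}+|X|^4/t+t^2|Y|^2\ll|X|^3|Y|.
\]

(c) The count is unchanged by swapping $X$ and $Y$, and by replacing
$(V,W)$ with $(W^{-1},V^{-1})$. So assume $|Y|\le|X|$ and $|V|\le|W|$. We
are counting incidences between $\alpha=|X||V|$ points and $\beta=|Y||W|$
lines. If $\alpha\le\beta^2$ and $\beta\le\alpha^2$, apply
Szemer\'edi--Trotter. Otherwise the count is at most
$|Y||V|\min(|X|,|W|)\le\min(\alpha,\beta)^2\le(\alpha\beta)^{2/3}$.

(d) Let $Y=\{d:r_{A-A}(d)\ge t\}$ and $h=1_A\cdot r_{A+Y}$. Then
$\|h\|_1\ge t|Y|$. By \eqref{eq:CS} and (b),
$t^4|Y|^4\lesssim n^3|Y|^3\min(|AA|,|A/A|)$. Divide by $|Y|^3$ and sum over
dyadic $t$.
\end{proof}

\section{Sums: proof of Theorem \ref{thm:sum}}

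After passing to a subset of size at least $n/16$ and rotating, we may
assume that $0\le\arg x\le\pi/8$ for all $x\in A$. Put
\[
\Sigma=|A+A|,\qquad E=E(A),\qquad A_\lambda=\{x\in A:\lambda x\in A\}.
\]
For $\mathcal B\subset A/A$, put
$P(\mathcal B)=\{(x,y)\in A^2:y/x\in\mathcal B\}$. We shall prove
\begin{equation}\label{eq:goal}
E^{63}\lesssim n^{20}\,\Sigma^{102}\,|\Pi|^8.
\end{equation}
Since $E\ge n^4/|\Pi|$, this implies Theorem~\ref{thm:sum}.

\subsection{Three lemmas}

\begin{lemma}\label{lem:bunch}
Let $S\subset A/A$ and let $1\le b\le|S|$ be an integer. There is
$\mathcal B\subset S$ with $|\mathcal B|=b$ and
$|P(\mathcal B)+P(\mathcal B)|\le17b\Sigma^2/|S|$.
\end{lemma}

\begin{proof}
Put $W=17b\Sigma^2/|S|$. We may assume $W<\Sigma^2$, as otherwise any
$\mathcal B$ works. Note that $0\notin A+A$. Let $\nu$ be the image of
counting measure on $(A+A)^2$ under the slope map $(X,Y)\mapsto Y/X$. It
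has total mass $\Sigma^2$.

For each $\lambda\in S$, take the smallest closed disc centred at $\lambda$
(possibly of radius zero) with measure greater than $W$. Its interior has
measure at most $W$. The measures of the closed discs sum to more than
$17b\Sigma^2$, so some point $\omega$ lies in more than $17b$ of them. At
least $16b$ of their centres differ from $\omega$. Hence $b$ of these
centres lie in a sector of angle $\pi/8$ with apex $\omega$. Let
$\mathcal B$ consist of these, and let $\lambda_0\in\mathcal B$ be farthest
from $\omega$.

Put $\varphi(\zeta)=(\zeta-\omega)/(\lambda_0-\omega)$. For
$\lambda\in\mathcal B$ we have $0<|\varphi(\lambda)|\le1$ and
$|\arg\varphi(\lambda)|\le\pi/8$. The sum of two points $(x,\lambda x)$ and
$(x',\lambda'x')$ of $P(\mathcal B)$ has slope
\[
\zeta=\xi\lambda+\xi'\lambda',\qquad
\xi=\frac{x}{x+x'},\quad \xi'=\frac{x'}{x+x'}.
\]
Here $\xi+\xi'=1$ and $|\arg\xi|,|\arg\xi'|\le\pi/8$, so
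$|\xi|+|\xi'|\le1/\cos(\pi/8)<\sqrt2$. Therefore
$z=\varphi(\zeta)=\xi\varphi(\lambda)+\xi'\varphi(\lambda')$ satisfies
$0<|z|<\sqrt2$ and $|\arg z|\le\pi/4$. It follows that
$|z-1|^2\le|z|^2-\sqrt2|z|+1<1$, that is,
$|\zeta-\lambda_0|<|\omega-\lambda_0|$. So all these slopes lie in the
interior of the disc centred at $\lambda_0$, which has measure at most $W$.
\end{proof}

Put $c_0=2^{-9}$.

\begin{lemma}\label{lem:energy}
Let $b\ge2$ and $\tau\ge1$. Let $\lambda_1,\dots,\lambda_b$ be distinct,
and let $B_i\subset\C^*$ satisfy $\tau/4\le|B_i|\le2\tau$. Put
$P_i=\{(x,\lambda_ix):x\in B_i\}$ and $P=\bigcup_iP_i$. If
$|P+P|\le b^2\tau^2/128$, then there are subsets $B_i'\subset B_i$ with
\[
\sum_i|B_i'|\ge c_0b\tau,\qquad
\sum_{i,i'}E(B_i',B_{i'}')\lesssim b^8\tau^2.
\]
\end{lemma}

\begin{proof}
For $z\in P+P$, let $G_z$ be the graph on $\{1,\dots,b\}$ in which $i\ne j$
are adjacent when $z\in P_i+P_j$. Such a representation is unique for given
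$i,j$. So the graphs have at least
$\binom b2\tau^2/16\ge b^2\tau^2/64$ edges in total. Discard those $z$ for
which $G_z$ has fewer than two edges. At least $b^2\tau^2/128$ edges
remain.

In each remaining graph, orient every edge towards its endpoint of smaller
degree, breaking ties arbitrarily. Then for every vertex $j$,
\begin{equation}\label{eq:indeg}
\text{indegree of }j\ \le\ 2\cdot\#\{\text{edges not containing }j\}.
\end{equation}
Indeed, suppose $i\to j$. If $\deg j=1$, then any other edge avoids $j$. If
$\deg j\ge2$, then $\deg i-1\ge(\deg j)/2$ edges at $i$ avoid $j$.

Fix a vertex $j$ whose total indegree over all the graphs is at least
$b\tau^2/128$. For $i\ne j$ and $x\in B_i$, let $f_i(x)$ count the
$p\in P_j$ for which $z=(x,\lambda_ix)+p$ was retained and $i\to j$ in
$G_z$. Put $f_i=0$ outside $B_i$. Then $f_i\le2\tau$ and
$\sum_{i,x}f_i(x)\ge b\tau^2/128$. Let
\[
B_i'=\{x:f_i(x)\ge c_0\tau\}\quad(i\ne j),\qquad B_j'=\emptyset.
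\]
The remaining $x$ contribute at most $b\tau^2/256$ to the sum, so
$\sum_i|B_i'|\ge c_0b\tau$.

The map $\pi(X,Y)=Y-\lambda_jX$ vanishes on $P_j$. For $i\ne j$ it maps
$P_i$ bijectively onto $C_i=(\lambda_i-\lambda_j)B_i$. Summing
\eqref{eq:indeg} over the retained $z$ with $\pi(z)=c$ gives
\[
\sum_{i\ne j}f_i\Big(\frac c{\lambda_i-\lambda_j}\Big)
\le2\sum_{\substack{h<l\\ h,l\ne j}}r_{C_h+C_l}(c).
\]
Thus $g=\sum_{i\ne j}1_{(\lambda_i-\lambda_j)B_i'}$ satisfies
$g\ll\tau^{-1}\sum r_{C_h+C_l}$. By the triangle inequality and
Lemma~\ref{lem:inc}(b), $E(g)^{1/4}\lesssim\tau^{-1}b^2\tau^{3/2}$.
Finally, $\sum_{i,i'}E(B_i',B_{i'}')\le E(g)$ by dilation invariance.
\end{proof}

The third lemma is a weighted form of the usual incidence bound for a
linear equation in a set with few products.

\begin{lemma}\label{lem:linear}
Let $S_0\subset A/A$ and $q\ge\max(|S_0/S_0|,n)$. Let $A_0\subset A$
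satisfy $|A\cap xS_0|\ge\delta>0$ for every $x\in A_0$. Let
$\alpha,\beta\in\C^*$, and let $\Gamma\subset\C^*$ be finite and nonempty.
Then the set
\[
Z=\{\rho\in A_0/A_0:\ \alpha\rho+\beta\in\Gamma\cdot(A_0/A_0)\}
\]
satisfies $|Z|\,\delta^4\lesssim n^{4/3}E^{2/3}|\Gamma|^{2/3}q^{4/3}$.
\end{lemma}

\begin{proof}
Put $Q=S_0/S_0$ and $r=r_{A/A}$. Let $\rho=x/x'$ with $x,x'\in A_0$. For
$a\in A\cap xS_0$ and $a'\in A\cap x'S_0$ we have
$\rho a'/a=(a'/x')/(a/x)\in Q$. Hence
\begin{equation}\label{eq:shift}
\sum_{u:\ \rho u\in Q}r(u)\ge\delta^2
\qquad\text{for every }\rho\in A_0/A_0.
\end{equation}

For $u,v\in A/A$, the lines $Y=v(\alpha X/u+\beta)$ are distinct and
oblique. Let $i(u,v)$ be the number of points of $Q\times\Gamma Q$ on this
line. The line contains the distinct points
$(\rho u,(\alpha\rho+\beta)v)$ for $\rho\in Z$. For each $\rho\in Z$ write
$\alpha\rho+\beta=\gamma\rho'$ with $\gamma\in\Gamma$ and
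$\rho'\in A_0/A_0$. Applying \eqref{eq:shift} to $\rho$ and to $\rho'$
gives
\[
|Z|\,\delta^4\le\sum_{u,v}r(u)r(v)\,i(u,v).
\]
The terms with $i(u,v)\le1$ contribute at most $n^4$. This is within the
claimed bound, because $E\ge n^2$ and $q\ge n$. By H\"older's inequality
and Lemma~\ref{lem:inc}(a), the other terms contribute
\[
\lesssim\Big(\sum_u r(u)^{3/2}\Big)^{4/3}\big(|\Gamma|^2|Q|^4\big)^{1/3}.
\]
To finish, note that $\sum_ur(u)^{3/2}\le nE^{1/2}$ by Cauchy--Schwarz.
\end{proof}

\subsection{Proof of \eqref{eq:goal}}
Since $E=\sum_\lambda|A_\lambda|^2$, there is $1\le\tau\le n$ such that
$S=\{\lambda:\tau\le|A_\lambda|<2\tau\}$ and $k=|S|$ satisfy
\begin{equation}\label{eq:level}
k\tau^2\gtrsim E,\qquad k\tau\le n^2,
\qquad\text{and hence}\qquad\tau\gtrsim E/n^2.
\end{equation}
We have $\Sigma^2\ge k\tau^2/34$. This is trivial if $k=1$. Otherwise it
follows from Lemma~\ref{lem:bunch} with $b=2$, since two lines give at
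least $\tau^2$ distinct sums. Set
\[
\varepsilon=\frac{c_0^2}{12},\qquad
b=\Big\lceil\frac{272\,\Sigma^2}{\varepsilon k\tau^2}\Big\rceil.
\]
Then $b\ge8/\varepsilon$ and $b\ll\Sigma^2/(k\tau^2)\lesssim\Sigma^2/E$.

If $b>k/16$, then $\Sigma\gg k\tau$, so $E\lesssim n\Sigma$. This implies
\eqref{eq:goal}, since $\Sigma,|\Pi|\ge n$. So assume $b\le k/16$. By
Lemma~\ref{lem:bunch}, every subset of $S$ of size at least $k/16$ contains
a set $\mathcal B$ with
\[
|\mathcal B|=b,\qquad
|P(\mathcal B)+P(\mathcal B)|\le\varepsilon b^2\tau^2.
\]
We call such a set a \emph{bunch}.

\medskip\noindent
\emph{Step 1: a large set of slopes with a small ratio set.}
Apply Lemma~\ref{lem:energy} to any bunch, with $B_i=A_{\lambda_i}$. At
least $c_0b/4$ indices have $|B_i'|\ge c_0\tau/2$, and one of these has
$E(B_i')\lesssim b^7\tau^2$. So every bunch contains a slope $\lambda$ for
which there is $B_\lambda\subset A_\lambda$ with
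\[
|B_\lambda|\ge c_0\tau/2,\qquad E(B_\lambda)\lesssim b^7\tau^2.
\]
Fix the implied factor here, and let $S_0$ be the set of all
$\lambda\in S$ with this property. Then $S\setminus S_0$ contains no bunch,
so $|S_0|\ge k/2$.

We now use an inclusion of Katz--Koester type \cite{KK}. Let
$\lambda,\lambda'\in S_0$. If $\Pi=AA$, then $\lambda v,\lambda'v\in\Pi$
for every $v\in B_\lambda B_{\lambda'}$. If $\Pi=A/A$, then
$(\lambda/\lambda')v,\ v\in\Pi$ for every $v\in B_\lambda/B_{\lambda'}$. In
both cases \eqref{eq:CS} gives
\[
r_{\Pi/\Pi}(\lambda/\lambda')\ge
\frac{|B_\lambda|^2|B_{\lambda'}|^2}{E(B_\lambda)^{1/2}E(B_{\lambda'})^{1/2}}
\gtrsim\frac{\tau^2}{b^7}.
\]
Let $U$ be the minimum of $r_{\Pi/\Pi}$ on $S_0/S_0$, and put
$q=|\Pi|^2/U$. Since $U\le|\Pi|$, we obtain
\begin{equation}\label{eq:q}
\max(|S_0/S_0|,n)\le q\lesssim|\Pi|^2b^7/\tau^2.
\end{equation}

\medskip\noindent
\emph{Step 2: many solutions of a linear equation.}
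Put $\delta=k\tau/(4n)$ and $A_0=\{x\in A:|A\cap xS_0|\ge\delta\}$. Then
\[
\sum_{\lambda\in S_0}|A_\lambda\cap A_0|
=\sum_{x\in A_0}|A\cap xS_0|\ge|S_0|\tau-n\delta\ge|S_0|\tau/2.
\]
So at least $|S_0|/8\ge k/16$ slopes $\lambda\in S_0$ have
$|A_\lambda\cap A_0|\ge\tau/4$. Choose a bunch
$\lambda_1,\dots,\lambda_b$ among them, and apply Lemma~\ref{lem:energy}
with $B_i=A_{\lambda_i}\cap A_0$. Let
$P_i'=\{(x,\lambda_ix):x\in B_i'\}$.

Consider the ordered pairs
\[
p=(x,\lambda_ix)\in P_i',\qquad p'=(x',\lambda_jx')\in P_j',\qquad i\ne j.
\]
There are at least $c_0b\tau(c_0b\tau-2\tau)\ge6\varepsilon b^2\tau^2$ of
them. We discard two kinds of pairs.
\begin{itemize}
\item Pairs whose sum lies in no $P_h'+P_l'$ with $h\ne l$ and
$\{h,l\}\ne\{i,j\}$. Each sum accounts for at most two such pairs, so there
are at most $2\varepsilon b^2\tau^2$.
\item Pairs with $r_{B_i'/B_j'}(x/x')>m$. There are at most
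$m^{-1}\sum_{i,j}E(B_i',B_j')$ of these. This is at most
$\varepsilon b^2\tau^2$ for a suitable $m\lesssim b^6$.
\end{itemize}
For each of the $\gg b^2\tau^2$ remaining pairs, choose $h\ne l$ with
$p+p'\in P_h'+P_l'$, labelled so that $l\notin\{i,j\}$. Some triple
$(i,j,l)$ occurs for $\gg\tau^2/b$ pairs. Fix it. Applying the map
$(X,Y)\mapsto Y-\lambda_lX$ to $p+p'$ and dividing by $x'$ gives
\[
(\lambda_i-\lambda_l)\frac x{x'}+(\lambda_j-\lambda_l)
=(\lambda_h-\lambda_l)\frac{x''}{x'}
\qquad\text{for some }x''\in B_h'.
\]
So $x/x'$ lies in the set $Z$ of Lemma~\ref{lem:linear}, with
\[
\alpha=\lambda_i-\lambda_l,\qquad\beta=\lambda_j-\lambda_l,\qquad
\Gamma=\{\lambda_h-\lambda_l:h\ne l\}.
\]
Each value of $x/x'$ arises from at most $m$ of these pairs. Therefore
$|Z|\gtrsim\tau^2/b^7$.

\medskip\noindent
\emph{Step 3: comparison.}
Lemma~\ref{lem:linear} and \eqref{eq:q} now give
\[
\frac{\tau^2}{b^7}\Big(\frac{k\tau}n\Big)^4
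\lesssim n^{4/3}E^{2/3}b^{2/3}\Big(\frac{|\Pi|^2b^7}{\tau^2}\Big)^{4/3}.
\]
Cubing and rearranging,
\[
(k\tau^2)^{12}\tau^2\lesssim n^{16}E^2b^{51}|\Pi|^8.
\]
By \eqref{eq:level}, the left side is $\gtrsim E^{14}/n^4$. Hence
$E^{12}\lesssim n^{20}b^{51}|\Pi|^8$. Substituting $b\lesssim\Sigma^2/E$
proves \eqref{eq:goal}, and with it Theorem~\ref{thm:sum}. \qed

\section{Differences and ratios: proof of Theorem \ref{thm:dr}}

From now on $A\subset\C^*$ is arbitrary. Put $D=A-A$ and $R=A/A$. For
$\x=(x_1,x_2,x_3)\in A^3$ write $\x+s=(x_1+s,x_2+s,x_3+s)$, and define
\[
t(\x)=\#\{s:\x+s\in A^3\},\quad
u(\x)=\#\{\mu:\mu\x\in A^3\},\quad
g(\x)=\#\{s:\x+s\in D^3\}.
\]
Thus $t(\x)$ and $u(\x)$ are the sizes of the translation class and the
dilation class of $\x$ in $A^3$. Parts (ii) and (iii) of the next lemma are
pointwise forms of an argument of Schoen and Shkredov \cite{SS}.

\begin{lemma}\label{lem:triples}
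Let $\Pi$ be $AA$ or $A/A$. Each of the following holds for all but at most
$n^3/10$ triples $\x\in A^3$:
\begin{enumerate}
\item[(i)] $g(\x)\gtrsim t(\x)\,n^2/|\Pi|$;
\item[(ii)] $r_{D-D}(x_1-x_2)\gg n^3/(t(\x)|D|)$;
\item[(iii)] $r_{R/R}(x_1/x_2)\gg n^3/(u(\x)|R|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F(\x)=\{s:\x+s\in A^3\}$ and
\[
e(\x)=\frac1{t(\x)}\sum_{s,s'\in F(\x)}r_{A-A}(s-s').
\]
Every element of $F(\x)-A$ translates $\x$ into $D^3$. By Cauchy--Schwarz,
\[
g(\x)\ge|F(\x)-A|\ge t(\x)\,n^2/e(\x).
\]
We have $F(\x+s')=F(\x)-s'$. So $e(\x)$ is the average of
$\sum_{s\in F(\mathbf y)}r_{A-A}(s)$ over all $\mathbf y$ in the
translation class of $\x$. Therefore, by Lemma~\ref{lem:inc}(d),
\[
\sum_{\x}e(\x)=\sum_{\x}\sum_{s\in F(\x)}r_{A-A}(s)
=\sum_sr_{A-A}(s)^4\lesssim n^3|\Pi|.
\]
Now apply Markov's inequality.

(ii) A translation class is determined by $(x_1-x_3,x_2-x_3)\in D^2$. So at
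most $r_{D-D}(d)$ classes have $x_1-x_2=d$. It follows that
\[
\sum_{\x}\frac1{t(\x)\,r_{D-D}(x_1-x_2)}\le|D|,
\]
and Markov's inequality applies again. Part (iii) is the same argument in
the group $\C^*$.
\end{proof}

Take $\Pi=R$. At least $n^3/2$ triples have distinct entries and satisfy
(i)--(iii). By dyadic pigeonholing, there are numbers $t,u$ and a set
$\mathcal G$ of $\gtrsim n^3$ such triples on which $t\le t(\x)<2t$ and
$u\le u(\x)<2u$. We bound $tu$ from both sides.

\medskip\noindent
\emph{Lower bound.}
For $s\in\C$ and $\mu\in\C^*$ let
\[
j(s,\mu)=\#\{x\in A:\ x+s\in D,\ \mu x\in R\}.
\]
This is at most the number of points of $D\times R$ on the line
$Y=\mu(X-s)$, and these lines are distinct and oblique. Also
$\sum j=n|D||R|$. By Cauchy--Schwarz and Lemma~\ref{lem:inc}(a),
\[
\sum j(j-1)\le\Big(\sum j\Big)^{1/2}\Big(\sum_{j\ge2}j^3\Big)^{1/2}
\lesssim n^{1/2}(|D||R|)^{3/2}.
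\]
On the other hand, $\gtrsim n^2$ pairs $(x_1,x_2)$ extend to a triple in
$\mathcal G$. So by (ii) and (iii),
\[
\sum j(j-1)=\sum_{\substack{x_1,x_2\in A\\ x_1\ne x_2}}
r_{D-D}(x_1-x_2)\,r_{R/R}(x_1/x_2)\gtrsim\frac{n^8}{tu\,|D||R|}.
\]
Hence
\begin{equation}\label{eq:lower}
tu\gtrsim n^{15/2}(|D||R|)^{-5/2}.
\end{equation}

\medskip\noindent
\emph{Upper bound.}
Say that two triples have the same \emph{shape} if a map
$x\mapsto\mu x+s$ with $\mu\ne0$ takes one to the other. The set
$\mathcal G$ meets at most $n^3/u$ dilation classes. Discard the classes
containing fewer than $u|\mathcal G|/(2n^3)$ elements of $\mathcal G$. The
remaining set $\mathcal G'$ has size at least $|\mathcal G|/2$.

Each $\x\in\mathcal G'$ has $\gtrsim u$ dilates in $\mathcal G$. Since
$x_1\ne x_2$, these lie in distinct translation classes, each of size at
least $t$. So $\gtrsim tu$ triples in $A^3$ have the shape of $\x$.
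Consequently only $\lesssim n^3/(tu)$ shapes occur in $\mathcal G'$.

Let $\mathcal X$ be the set of triples in $D^3$ that are translates of
members of $\mathcal G'$. By (i),
\[
|\mathcal X|\ge\sum_{\x\in\mathcal G'}\frac{g(\x)}{t(\x)}
\gtrsim\frac{n^5}{|R|}.
\]
If $\mathbf d,\mathbf d'\in\mathcal X$ have the same shape, then
$(d_1,d_1')$, $(d_2,d_2')$, $(d_3,d_3')$ are distinct points of $D\times D$
on an oblique line. By Lemma~\ref{lem:inc}(a) there are $\lesssim|D|^4$
such pairs. Cauchy--Schwarz over the shapes gives
$|\mathcal X|^2\lesssim|D|^4n^3/(tu)$, so
\begin{equation}\label{eq:upper}
tu\lesssim|D|^4|R|^2n^{-7}.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper} gives
$|D|^{13}|R|^9\gtrsim n^{29}$. \qed

\section{Differences and products: proof of Theorem \ref{thm:dp}}

For finite $B\subset\C^*$, let $\Lambda(B)$ be the least constant such that
\[
\#\{(x,w,v)\in B\times W\times V:xw=v\}\le\Lambda(B)\,(|V||W|)^{2/3}
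\]
for all finite $V,W\subset\C^*$. Then $\Lambda(B)\le|B|$. Moreover
$\Lambda$ is monotone, and subadditive under unions.

\begin{lemma}\label{lem:control}
There is $A'\subset A$ with $|A'|\ge n/2$ and
$\Lambda(A')\lesssim|D|\,|AA|^{2/9}n^{-10/9}$.
\end{lemma}

\begin{proof}
Put $H=\sum_sr_{D-A}(s)^3=\sum_{\x}g(\x)$. Apply Lemma~\ref{lem:triples}
with $\Pi=AA$. For some $t$, there are $\gtrsim n^3$ triples that satisfy
(i), (ii) and $t\le t(\x)<2t$. By (i), $H\gtrsim n^5t/|AA|$. By (ii),
\[
\sum_sr_{D-A}(s)^2=\sum_{x_1,x_2\in A}r_{D-D}(x_1-x_2)
\gtrsim\frac{n^5}{t|D|}.
\]
Since $\sum_sr_{D-A}(s)=n|D|$, Cauchy--Schwarz gives
$H\gtrsim n^9/(t^2|D|^3)$. Multiplying this by the square of the first
bound eliminates $t$:
\[
H^3\gtrsim n^{19}\,|AA|^{-2}|D|^{-3}.
\]

Next we decompose $A$, following \cite{Sh}. By dyadic pigeonholing, choose
$Y$ and $\Delta$ with $r_{D-A}\ge\Delta$ on $Y$ and
$|Y|\Delta^3\gtrsim H$. Then $\sum_{x\in A}r_{D-Y}(x)\ge|Y|\Delta$. So
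there are a nonempty $B\subset A$ and a number $T$ with $r_{D-Y}\ge T$ on
$B$ and $|B|T\gtrsim|Y|\Delta$. By Lemma~\ref{lem:inc}(c),
\[
\Lambda(B)\ll\frac{(|D||Y|)^{2/3}}T
\lesssim|B|\Big(\frac{|D|^2}H\Big)^{1/3}
\lesssim|B|\,|D|\,|AA|^{2/9}n^{-19/9}.
\]
Remove $B$ and repeat the whole argument on the remaining set, as long as
it has at least $n/2$ elements. Its difference set and product set are
contained in those of $A$, so every removed piece satisfies the same final
bound. Let $A'$ be the union of the pieces, and use subadditivity.
\end{proof}

The last lemma is Cushman's inequality \cite{Cu}, which builds on
\cite{RS}. A general additive form for real sets appears in \cite{ZWZ}. We
give a proof in $\C^*$, with a simpler regularisation step.

\begin{lemma}\label{lem:cush}
Every nonempty $B\subset A$ satisfies
$\Lambda(B)^{51}|BB|^{29}\gtrsim|B|^{63}$.
\end{lemma}

\begin{proof}
Fix $m=|B|$, $M=|BB|$, $\Lambda=\Lambda(B)$ and $\theta=m^2/(32M)$. Call a
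product \emph{popular} if it has at least $\theta$ representations in the
current set. Repeatedly delete any $x$ for which $xy$ is unpopular for more
than a quarter of the current elements $y$.

While at least $m/2$ elements remain, each deletion destroys more than
$m/8$ representations of unpopular products. An unpopular product stays
unpopular, so fewer than $M\theta=m^2/32$ such representations are ever
destroyed. Hence the process stops with at least $m/2$ elements. From now
on $B$ denotes the resulting set. By monotonicity $\Lambda(B)\le\Lambda$.

All convolutions are taken in $\C^*$. The definition of $\Lambda$, with
$V=\{1_B*1_W\ge t\}$, gives $t^3|V|\le\Lambda^3|W|^2$. By dyadic
decomposition,
\begin{equation}\label{eq:op}
\|1_B*f\|_3\lesssim\Lambda\|f\|_{3/2}
\end{equation}
for finitely supported $f$ with values in $\{0,1,\dots,n\}$. Put
$r=r_{B/B}$ and $E_p=\sum r^p$. Taking $f=1_{B^{-1}}$ gives
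$E_3\lesssim\Lambda^3m^2$.

Choose $Y$ and $\Delta$ with $r\ge\Delta$ on $Y$ and
$|Y|\Delta^{12/7}\gtrsim E_{12/7}$. Let $J$ be the number of pairs of
popular products whose quotient lies in $Y$. There are $\gg\Delta|Y|m$
triples $(x,x',y)\in B^3$ with $x/x'\in Y$ and with $xy$, $x'y$ both
popular. At most $E_3$ pairs of triples have the same image $(xy,x'y)$. By
Cauchy--Schwarz,
\[
J\gg\Delta^2|Y|^2m^2/E_3\gtrsim\Delta^2|Y|^2/\Lambda^3.
\]
On the other hand, $\theta^2J$ is at most the number of quadruples in $B^4$
with $x_1x_2/(x_3x_4)\in Y$. By H\"older's inequality and \eqref{eq:op},
\begin{align*}
\theta^2J\le\langle1_B*r,\,1_B*1_Y\rangle
&\le\|1_B*r\|_3\,\|1_B*1_Y\|_1^{1/2}\,\|1_B*1_Y\|_3^{1/2}\\
&\lesssim\Lambda^{3/2}m^{1/2}|Y|^{5/6}E_{3/2}^{2/3}.
\end{align*}
The two bounds on $J$ give
\[
E_{12/7}^{7/6}\lesssim\Delta^2|Y|^{7/6}
\lesssim\Lambda^{9/2}M^2m^{-7/2}E_{3/2}^{2/3}.
\]
H\"older's inequality and $E_1\le m^2$ give
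$E_{3/2}^{2/3}\le m^{2/5}E_{12/7}^{7/15}$. Therefore
$E_{12/7}^{7/10}\lesssim\Lambda^{9/2}M^2m^{-31/10}$. Finally, by
\eqref{eq:CS} and H\"older's inequality,
\[
m^4/M\ll E_2\le E_{12/7}^{7/9}E_3^{2/9}
\lesssim\Lambda^{17/3}M^{20/9}m^{-3}.
\]
Taking ninth powers proves the lemma.
\end{proof}

Apply Lemma~\ref{lem:cush} to the set $A'$ of Lemma~\ref{lem:control}. This
gives
\[
|D|^{51}\,|AA|^{34/3+29}\gtrsim n^{63+170/3}.
\]
Cubing proves Theorem~\ref{thm:dp}. \qed

\end{document}
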